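\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\fpbk}{\operatorname{fpbk}}

\title[Sharp bounds for flat plumbing baskets]
{Sharp bounds for flat plumbing baskets, and a shorter coding of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the closure of any $n$-braid word of length $\ell$ bounds a flat
plumbing basket with at most $\ell+n-1$ bands, whatever the signs of its letters,
and we give an algorithm which writes down the code of this basket.
We extend the bound to link diagrams, and deduce that a non-split link of crossing
number $c$ bounds a flat plumbing basket with at most $\lfloor 3c/2\rfloor$ bands.
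This is best possible for every $c\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $D_\theta$ $(0\le\theta<2\pi)$ be the pages of the open book of $S^3$ whose
binding is the unknot. We write $D$ for the page with $\theta=0$, and let $\theta$
increase as one leaves $D$ on its $+$side. All links in this paper are oriented.

\begin{dfn}[\cite{FHK,Kim}]
(1) A {\it flat plumbing basket} is a Seifert surface made of the {\it base disk}
$D$ and bands $b_1,\dots,b_N$ lying in pages
$D_{\theta_1},\dots,D_{\theta_N}$, where $0<\theta_1<\dots<\theta_N<2\pi$.
Its {\it flat basket code} lists the subscripts of the bands in the order in which
their $2N$ ends occur on $\partial D$.

(2) The {\it flat plumbing basket number} $\fpbk(L)$ of a link $L$ is the least
number of bands of a flat plumbing basket whose boundary is equivalent to $L$.
\end{dfn}

In \cite[Theorem 2.4]{FHK}, R. Furihata, M. Hirasawa and T. Kobayashi proved that
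the closure of an $n$-braid $\sigma_{n-1}\cdots\sigma_1W$ bounds a flat plumbing
basket with $m+2m_+$ bands, where $W$ has $m$ letters, $m_+$ of them positive.
They also gave an algorithm for the code.

In this paper we show that the two extra bands are needed only once for each
generator, rather than once for each positive letter. Thus $m+2m_+$ can be
replaced by $m+2r$, where $r\le\min\{m_+,n-1\}$ is the number of {\it distinct}
generators occurring positively in $W$ (Theorem \ref{main}). We then pass from
braids to diagrams, and prove that
$$\fpbk(L)\le \lfloor 3c(L)/2\rfloor$$
for every non-split link $L$, where $c(L)$ is the crossing number
(Theorem \ref{diagram}). Both theorems are sharp (Proposition \ref{sharp}).

\begin{rem}
(1) The closest earlier work is that of D. Kim \cite{Kim}. Suppose that an
$n$-braid word of length $\ell$ has $p_i\ge1$ letters $\sigma_i$ and $q_i\ge 1$
letters $\sigma_i^{-1}$ for each $i$. His refinement of \cite{FHK} then reads
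$$\fpbk(L)\le \ell-3(n-1)+2\sum_i\min\{p_i,q_i\}.$$
Theorem \ref{main} replaces $\min\{p_i,q_i\}$ by $\min\{p_i,q_i,2\}$. For fixed $n$,
this lowers the worst case from about $2\ell$ to about $\ell$.
Kim also built baskets from diagrams, using spanning trees with alternating signs.
Proposition \ref{second}, which is one of the two ingredients of our crossing number
bound, is an averaged form of that construction.

(2) Lower bounds were found by S. Hirose and Y. Nakashima \cite{HN} and by T. Ito and
K. Tagami \cite{IT}. We use those of \cite{IT} in Section 5. The view of a flat
plumbing basket as a closed braid (Lemma \ref{flat}) also appears in \cite{IT}.

(3) Words in the band generators belonging to the edges of a tree were studied, in
connection with baskets, by L. Rudolph \cite{Rud}, who calls such trees espaliers.
We use these words in Section 3.
\end{rem}

\section{Preliminaries and statement of the results}

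\noindent
{\bf Convention on braids.}
We index strings by a finite set $I\subset[0,\infty)$ containing $0$; only the order
of $I$ matters. For $i\in I$, let $E_i$ be the horizontal unit disk at height $i$,
with its $+$side up. Let $W$ be a word in letters $a_{ij}^{\pm1}$ ($i<j$ in $I$).
Going once counter-clockwise around the stack of disks, we attach for each letter
$a_{ij}^{\pm1}$ a band from $E_i$ to $E_j$ with a half twist of sign $\pm$, passing
outside the disks in between. We denote the resulting surface by $F(W)$. Its boundary
is the closure of the braid $W$. For $I=\{0,\dots,n-1\}$, the Artin generators are
$\sigma_i=a_{i-1,i}$. The following relations hold in the braid group \cite{BKL}.

\smallskip
(R1) $a_{jk}a_{ij}=a_{ik}a_{jk}=a_{ij}a_{ik}$ for $i<j<k$.

(R2) $a_{ij}$ commutes with $a_{kl}$ if some interval of $I$ contains $k$ and $l$ but
neither $i$ nor $j$.
\smallskip

The closure is unchanged by a cyclic permutation of $W$. It is also unchanged by a
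{\it stabilization}, which adds a new index $f$ anywhere in $I$ and inserts a single
letter involving $f$ anywhere in $W$. Indeed, this attaches a new disk to $F(W)$ by a
single band. Finally, the closure of $W^{-1}$ is the reversed mirror image of that of
$W$. So we may invert a word, apply moves which preserve the closure, and invert again.

We write $x_i=a_{0i}$. We call $W$ {\it flat} if it is a word in the $x_i^{\pm1}$ in
which $x_i$ and $x_i^{-1}$ each occur exactly once, for every $i\in I-\{0\}$.

\begin{lem}\label{flat}
If $W$ is flat and $I=\{0,1,\dots,N\}$, then $F(W)$ is isotopic to a flat plumbing
basket with $N$ bands, whose code is the sequence of subscripts of $W$.
\end{lem}

\begin{proof}
For $i>0$, shrink $E_i$ to a neighborhood of the chord joining the ends of its two
bands. Together with these bands it becomes one band $b_i$ attached to $E_0$. The core
of $b_i$ lies on a disk $P_i$ which rises from $\partial E_0$ to height $i$ and is
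closed there horizontally. The disks $P_1,\dots,P_N$ can be taken nested, so that they
are successive pages of an open book with $D=E_0$. The two half twists of $b_i$
cancel, so $b_i$ forms an untwisted annulus with a strip in $E_0$. The same is true of
a neighborhood of its core in $P_i$. Hence $b_i$ can be laid in $P_i$.
\end{proof}

We now state our results.

\begin{thm}\label{main}
Let $L$ be the closure of a word $\beta$ of length $\ell$ in
$\sigma_1^{\pm1},\dots,\sigma_{n-1}^{\pm1}$, with $p_i$ letters $\sigma_i$ and $q_i$
letters $\sigma_i^{-1}$. Let $u$ be the number of $i$ such that $p_i=1$ or $q_i=1$.

{\rm(1)} $L$ bounds a flat plumbing basket with $N=\ell+n-1-2u$ bands.

{\rm(2)} The algorithm below produces the code of this basket.
\end{thm}

\noindent
{\bf Algorithm.}
We rewrite a word which consists of letters $\sigma_j^{\pm1}$ and numerals from
$\{1,\dots,N\}$. To {\it invert} such a word is to write it backwards and change the
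sign of every exponent. Start with $\beta$, and perform Steps 1--4 for
$b=1,\dots,n-1$ in turn.

Step 1: If $p_b=1$, invert the word. Then, if $\sigma_b^{-1}$ does not occur, put
$\sigma_b^{-1}\sigma_b$ in front. Permute the word cyclically so that it begins with
$\sigma_b^{-1}$.

Step 2: Cut the word just before each $\sigma_b^{-1}$. Each segment has the form
$\sigma_b^{-1}W_0\,\sigma_bW_1\cdots\sigma_bW_p$, where $p\ge 0$ and no $W_j$ contains
$\sigma_b^{\pm1}$. Let $U_j$ and $V_j$ be the subsequences of $W_j$ formed by its
letters and by its numerals, respectively. Taking the segments one at a time, replace
each by
$$U_0\,f_1\,U_1\cdots f_p\,U_p\ \sigma_b^{-1}\ V_0\,f_1\,V_1\cdots f_p\,V_p,$$
where $f_1>\dots>f_p$ are the $p$ largest numerals not yet used.

Step 3: Let $q$ be the number of letters $\sigma_b^{-1}$. If $q=1$, delete this letter.
Otherwise let $g_1<\dots<g_{q+1}$ be the $q+1$ smallest numerals not yet used. Replace
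the $j$th letter $\sigma_b^{-1}$ by $g_j$ for $j=1,\dots,q$, and append
$g_{q+1}\,g_1\,g_2\cdots g_{q+1}$ to the word.

Step 4: If $p_b=1$, invert the word again.

\medskip
If $\beta=\sigma_{n-1}\cdots\sigma_1W$, with $m$ and $r$ as in the introduction, then
$\ell=m+n-1$ and $u\ge n-1-r$. Hence $N\le m+2r$.

\begin{ex}
(1) For the figure-eight knot, take
$\beta=\sigma_1\sigma_2^{-1}\sigma_1\sigma_2^{-1}$, so that $N=6$. The round $b=1$
gives $6\ 5\ \sigma_2^{-1}\ 4\ \sigma_2^{-1}\ 6\ 5\ 4$, and the round $b=2$ gives the
code $(6\ 5\ 1\ 4\ 2\ 6\ 5\ 4\ 3\ 1\ 2\ 3)$ if the cyclic permutation in Step 1 is
undone before Step 3, or $(1\ 4\ 2\ 6\ 5\ 4\ 6\ 5\ 3\ 1\ 2\ 3)$ if the steps are
followed literally.

(2) For $\beta=(\sigma_1^2\sigma_2^2\sigma_1^{-2}\sigma_2^{-2})^k$ we obtain $8k+2$
bands, whereas the bound of \cite{Kim} quoted above is $16k-6$.
\end{ex}

\begin{thm}\label{diagram}
If $L$ has a connected diagram with $c$ crossings and $s$ Seifert circles, then
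$$\fpbk(L)\le\min\{c+s-1,\ 2c-s+1\}.$$
In particular, $\fpbk(L)\le\lfloor 3c(L)/2\rfloor$ for every non-split link $L$.
\end{thm}

\section{Proof of Theorem \ref{main}}

The proof rests on the following move. It trades a positive letter $x_b$ for a pair
$x_f^{-1},x_f$, which will become one band of the basket. The letter $x_b^{-1}$
survives and can be used again.

\begin{lem}\label{move}
Let $b\in I-\{0\}$, let $f>b$ be a new index, and let $V$ be a word involving no index
in $[b,f]$. Then replacing a subword $x_b^{-1}Vx_b$ by $x_f^{-1}x_b^{-1}Vx_f$ does not
change the closure.
\end{lem}

\begin{proof}
Put $z=a_{bf}$. By (R1) we have $zx_b=x_fz=x_bx_f$, and by (R2) $z$ commutes with $V$.
Stabilize by inserting $z^{-1}$ just after the subword. Then
$$x_b^{-1}Vx_bz^{-1}=x_b^{-1}Vz^{-1}x_f=(zx_b)^{-1}Vx_f=x_f^{-1}x_b^{-1}Vx_f.$$
\end{proof}

For use in Section 4, we treat words somewhat more general than Artin words.

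\begin{dfn}
A tree with vertex set $I$ and root $0$ is {\it admissible} if, for each $v\in I$, the
set $J_v$ consisting of $v$ and its descendants is an interval of $I$ with least
element $v$. For $v\ne0$ we put $y_v=a_{wv}$, where $w$ is the parent of $v$.
A {\it tree word} is a word in the letters $y_v^{\pm1}$ of an admissible tree.
\end{dfn}

Let $W$ be a tree word and let $b$ be a child of $0$, so that $y_b=x_b$. We call
$y_v^{\pm1}$ {\it inner} if $v\in J_b-\{b\}$, and {\it outer} if $v\notin J_b$. An inner
letter has both of its indices in $J_b$, and an outer letter has neither. For a word
$U$ in inner letters, let $U'$ be obtained from $U$ by replacing $a_{bv}$ by $x_v$ for
each child $v$ of $b$. By (R1) we have $x_b^{-1}a_{bv}=x_vx_b^{-1}$, and by (R2) the
other inner letters commute with $x_b$. Therefore
\begin{equation}\label{pass}
x_b^{-1}U=U'x_b^{-1}.
\end{equation}

Suppose that $W$ begins with $x_b^{-1}$. Cut it into segments
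$x_b^{-1}W_0\,x_bW_1\cdots x_bW_p$, where no $W_j$ contains $x_b^{\pm1}$. Let $U_j$ and
$V_j$ be the subsequences of inner and of outer letters of $W_j$. The {\it sweep at $b$}
replaces each segment in turn by
\begin{equation}\label{swept}
U_0'\,x_{f_1}^{-1}U_1'\cdots x_{f_p}^{-1}U_p'\ x_b^{-1}\ V_0\,x_{f_1}V_1\cdots x_{f_p}V_p.
\end{equation}
Here $f_1,\dots,f_p$ are new indices, created in this order. Each is placed immediately
above $J_b$, that is, below all existing indices which lie above $J_b$.

\begin{lem}\label{sweep}
The sweep does not change the closure. Its result is a tree word for the admissible
tree in which the new indices and the former children of $b$ are children of $0$, and
all other parents are as before. In this tree $b$ is a leaf.
\end{lem}

\begin{proof}
By (R2), $W_j=U_jV_j$ as braids. Put $Y_j=V_0\,x_{f_1}V_1\cdots x_{f_j}V_j$. We show by
induction on $j$ that a segment can be replaced by
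$$U_0'\,x_{f_1}^{-1}U_1'\cdots x_{f_j}^{-1}U_j'\cdot x_b^{-1}Y_j\cdot
x_bW_{j+1}\cdots x_bW_p.$$
For $j=0$ this follows from \eqref{pass}. Suppose it holds for some $j<p$, and create
$f=f_{j+1}$. The indices in $[b,f]$ are $f$ and those of $J_b$, and $Y_j$ involves none
of them. By Lemma \ref{move}, we may replace $x_b^{-1}Y_jx_bW_{j+1}$ by
\begin{align*}
x_f^{-1}x_b^{-1}Y_jx_fU_{j+1}V_{j+1}
&=x_f^{-1}x_b^{-1}U_{j+1}Y_jx_fV_{j+1}\\
&=x_f^{-1}U_{j+1}'x_b^{-1}Y_{j+1},
\end{align*}
where we used (R2) and then \eqref{pass}. This completes the induction, and $j=p$ gives
\eqref{swept}.

After all segments are treated, no letter $a_{bv}^{\pm1}$ remains, so we have a word in
the letters of the new tree. For an old vertex $v\neq 0,b$, the set $J_v$ is unchanged.
It is contained in or disjoint from the old interval $J_b$, so no new index falls
inside it. Hence the new tree is admissible.
\end{proof}

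\begin{lem}\label{leaf}
Let $b$ be a leaf and a child of $0$. Consider a tree word
$V_0\,x_b^{-1}V_1\cdots x_b^{-1}V_q$, where no $V_j$ contains $x_b^{\pm1}$. Replace the
index $b$ by $q+1$ consecutive indices $g_1<\dots<g_{q+1}$, all children of $0$. Then
$$V_0\,x_{g_1}^{-1}V_1\cdots x_{g_q}^{-1}V_q\ x_{g_{q+1}}^{-1}\ x_{g_1}x_{g_2}\cdots x_{g_{q+1}}$$
is a tree word with the same closure.
\end{lem}

\begin{proof}
Append $x_b^{-1}x_b$ and invert. We obtain the single segment
$$x_b^{-1}\,x_bV_q^{-1}\,x_bV_{q-1}^{-1}\cdots x_bV_0^{-1},$$
which has no inner letters. The sweep at $b$ turns it into
$$x_{f_1}^{-1}\cdots x_{f_{q+1}}^{-1}\ x_b^{-1}\ x_{f_1}V_q^{-1}\cdots x_{f_{q+1}}V_0^{-1},$$
with $b<f_{q+1}<\dots<f_1$ consecutive. Now $b$ occurs in only one letter, so we can
delete both by undoing a stabilization. Invert again and put $g_j=f_{q+2-j}$.
\end{proof}

\begin{prop}\label{tree}
Let $W$ be a tree word with $p_v$ letters $y_v$ and $q_v$ letters $y_v^{-1}$. Put
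$N_v=p_v+q_v-1$ if $p_v=1$ or $q_v=1$, and $N_v=p_v+q_v+1$ otherwise. Then the closure
of $W$ bounds a flat plumbing basket with $\sum_{v\ne0}N_v$ bands.
\end{prop}

\begin{proof}
We eliminate the original vertices $b\neq0$ in increasing order. When the turn of $b$
comes, it is a child of $0$ by Lemma \ref{sweep}, and the word has $p_b$ letters $x_b$
and $q_b$ letters $x_b^{-1}$. We permute cyclically before each sweep as needed.

(a) Suppose $p_b\neq 1$ and $q_b=1$. Sweep at $b$. This creates $p_b$ indices, and
afterwards $b$ occurs in only one letter. Delete $b$ and that letter.

(b) Suppose $p_b=1$. Invert the word, sweep and delete as in (a), and invert again.
This creates $q_b$ indices.

(c) Suppose $p_b\ne1$ and $q_b=0$. Insert $x_b^{-1}x_b$, and then sweep and delete as in
(a). This creates $p_b+1$ indices.

(d) Suppose $p_b\ne1$ and $q_b\ge2$. Sweep at $b$ and apply Lemma \ref{leaf}. This
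creates $p_b+q_b+1$ indices.

In every case $b$ disappears and $N_b$ indices are created. Each new index $f$ is a leaf
attached to $0$, and $x_f$ and $x_f^{-1}$ each occur once. This remains true in the later
rounds. Hence the final word is flat, and Lemma \ref{flat} applies.
\end{proof}

An Artin word is a tree word for the path $0,1,\dots,n-1$, and in this case
$\sum N_v=\ell+n-1-2u$. This proves Theorem \ref{main} (1).

To prove (2), follow the last proof, writing $\sigma_j$ for the current letter $y_j$ of
an original vertex $j$, and a numeral for each letter $x_f^{\pm1}$ of a new index $f$.
In round $b$ we have $J_b=\{b,\dots,n-1\}$. The inner letters are the
$\sigma_j^{\pm1}$ with $j>b$, and the outer letters are the numerals. So Step 2 is the
sweep, and Step 3 is the deletion of $b$ or Lemma \ref{leaf}. An index created in Step 2
lies above $n-1$ and below all those created earlier in a Step 2. The indices created in
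Step 3 take the place of $b$. Thus the numerals of the algorithm number the new indices
in increasing order, and Lemma \ref{flat} gives (2). \qed

\section{Proof of Theorem \ref{diagram}}

Let $L$ have a connected diagram on a sphere $S\subset S^3$, with $c$ crossings and $s$
Seifert circles. Let $F$ be the surface given by Seifert's algorithm, where the Seifert
disks are properly embedded in one and the same ball bounded by $S$. Such a system of
disjoint disks is determined up to isotopy by its boundary.

The Seifert graph $\Gamma$ has a vertex for each Seifert circle and an edge for each
crossing. By a {\it region} we mean a component $R$ of the complement of the Seifert
circles in $S$. The circles of $\partial R$ and the crossings in $R$ form a subgraph
$\Gamma_R$, which becomes a plane graph when each disk of $S-R$ is collapsed to a point.
It is bipartite, since each crossing in $R$ joins a circle oriented as $\partial R$ to a
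circle with the opposite orientation. Each Seifert circle separates $S$, so $\Gamma_R$ is
connected and every cycle of $\Gamma$ lies in a single $\Gamma_R$. In particular
$\Gamma$ is bipartite.

\begin{prop}\label{first}
$\fpbk(L)\le c+s-1$.
\end{prop}

\begin{proof}
We use a variant of the braiding procedures of Yamada \cite{Ya} and Vogel \cite{Vo}, in
which band sums take the place of isotopies.

Suppose that some $\Gamma_R$ has at least three vertices. Then some vertex has two
distinct neighbors, and so it has two consecutive edges leading to distinct circles $C$
and $C'$. Running alongside these edges, we find an arc in $R$ from $C$ to $C'$ which
avoids the crossings. The circles $C$ and $C'$ belong to the same class of the
bipartition of $\Gamma_R$. Hence a band in $S$ along this arc joins them compatibly with
their orientations. Attach this band to $F$. It joins two Seifert disks into one, and the
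result is isotopic to the surface of a connected diagram with $c$ crossings and $s-1$
Seifert circles. We recover $F$ by cutting along the cocore of the band.

Repeat this, keeping each new band away from the earlier cocores, until every region has
at most two boundary circles. The remaining $n$ circles are then parallel and coherently
oriented, so the surface is $F(\beta)$ for an $n$-braid word $\beta$ of length $c$. Thus
$F$ is obtained by cutting $F(\beta)$ along $s-n$ disjoint arcs, which we may take to be
chords of the disks $E_0,\dots,E_{n-1}$.

For each such chord $\alpha\subset E_i$, add a new index $v$ with $i<v<i+1$. Insert into
$\beta$ a letter $a_{iv}$ at the position of one end of $\alpha$, and a letter
$a_{iv}^{-1}$ at the position of the other end. Call the resulting word $W$. As in
Lemma \ref{flat}, the disk $E_v$ and its two bands shrink to a flat band running over
$\alpha$. Since the chords are disjoint, this band can be lowered to a parallel copy of a
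neighborhood of $\alpha$. Attaching such a band has the same effect on the boundary link
as cutting along $\alpha$. Hence the closure of $W$ is $L$.

Now $W$ is a tree word. Its tree is the path $0,\dots,n-1$ with each new index $v$
attached to the corresponding $i$ as a leaf, and this tree is admissible. In
Proposition \ref{tree}, the vertices $1,\dots,n-1$ contribute at most $c+n-1$ bands in
total. Each of the $s-n$ new vertices has $p_v=q_v=1$ and contributes one band.
\end{proof}

The second bound uses a description of baskets by deplumbing; compare
\cite[Remark 2.3]{FHK}. Let $G$ be a Seifert surface consisting of a disk $E$ and bands
attached to $E$. We call a band {\it removable on the $\varepsilon$-side} if there is a
disk $\Delta$ with $\Delta\cap G=\partial\Delta$, which meets $G$ from the
$\varepsilon$-side, and whose boundary consists of the core of the band and an arc in $E$.

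\begin{lem}\label{remove}
{\rm(1)} Suppose the bands of $G$ can be deleted one at a time, each being removable on
some side when it is deleted. Then $G$ is isotopic to a flat plumbing basket with base
disk $E$.

{\rm(2)} Let $G$ be a Murasugi sum of flat plumbing baskets $G_1$ and $G_2$ along a
polygon $Q$ contained in both base disks. Then $G$ is isotopic to a flat plumbing basket
whose base disk is the union of the two base disks.
\end{lem}

\begin{proof}
(1) Let $b$ be the first band deleted. By induction we may assume that the rest of $G$ is
a flat plumbing basket with base disk $E$. Inside a product neighborhood of $\Delta$,
push $b$ onto a parallel copy of a neighborhood of the arc $\partial\Delta\cap E$. This
copy can be placed in a page which is closer to $E$, on the given side, than all the
pages in use.

(2) In a flat plumbing basket, the first band is removable on the $+$side: its core
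sweeps out $\Delta$ as its page is turned back to the base disk. Likewise the last band
is removable on the $-$side. So all the bands can be deleted using only the $+$side, and
also using only the $-$side.

By the definition of a Murasugi sum, $G_i$ lies in a ball $B_i$, where $B_1$ and $B_2$ are
complementary and $G_i\cap\partial B_i=Q$. Say $B_2$ is on the $+$side of $Q$. An isotopy
fixing $G_2$ shrinks $B_1$ into a thin collar on the $-$side of $Q$. Hence the disks which
remove the bands of $G_2$ on the $+$side can be chosen with interiors disjoint from $B_1$,
and then they serve for $G$ as well. After that, we delete the bands of $G_1$ on the
$-$side in the same way. Now apply (1).
\end{proof}

Color the vertices of $\Gamma$ black and white so that adjacent vertices differ. Direct
each edge from black to white if its crossing is positive, and from white to black
otherwise. A cycle is then directed exactly when its signs alternate. For a spanning tree
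$T$, the {\it fundamental cycle} of an edge $e\notin T$ is the unique cycle in $T\cup e$.
The next lemma is the idea behind the construction in \cite{Kim}; we include a proof.

\begin{lem}\label{directed}
If $\Gamma$ has a spanning tree $T$ all of whose fundamental cycles are directed, then $F$
is isotopic to a flat plumbing basket with $c-s+1$ bands.
\end{lem}

\begin{proof}
Let $F_R\subset F$ be the union of the disks and bands of $\Gamma_R$. Then $F$ is an
iterated Murasugi sum of the surfaces $F_R$ along Seifert disks. The graph
$T\cap\Gamma_R$ is a spanning tree of $\Gamma_R$, and determines a disk $E\subset F_R$
which contains all Seifert disks of $F_R$. By Lemma \ref{remove}, it suffices to delete
the remaining bands of $F_R$ one at a time as removable bands. We place the Seifert disks
of $F_R$ in $S$, as the vertices of the plane graph $\Gamma_R$.

Among the disks in $S$ bounded by fundamental cycles of $\Gamma_R$, choose a minimal one
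$\Omega$, bounded by the cycle $Z$ of an edge $e$. Every edge inside $\Omega$ belongs to
$T$, since otherwise its fundamental cycle would bound a smaller disk. These edges form
trees, each attached to $Z$ at one vertex, and we shrink them away by an isotopy of $E$.

As we travel along $Z$, the surface makes a half turn about $Z$ at each band, in a sense
determined by the sign of the crossing. The signs alternate, so each half turn undoes the
previous one. Hence one and the same side of $F_R$ faces $\Omega$ at the middle of every
band of $Z$. At each Seifert disk, bend the edge of $\Omega$ slightly upward or downward,
so that it reaches $Z$ from that side. All other bands lie outside $\Omega$, so we obtain
a disk $\Delta$ showing that the band $e$ is removable. Delete $e$ and repeat.
\end{proof}

\begin{prop}\label{second}
$\fpbk(L)\le 2c-s+1$.
\end{prop}

\begin{proof}
Let $T$ be a depth-first search tree of $\Gamma$, so that every edge outside $T$ joins a
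vertex to one of its ancestors. Prescribe that edges of $T$ should point away from the
root, and that the other edges should point toward the ancestor. With these directions
all fundamental cycles would be directed, and the same holds if all of them are reversed.
Call an edge {\it wrong} if its actual direction differs from the prescribed one. For one
of the two prescriptions, at most $c/2$ edges are wrong.

We correct the wrong edges by Reidemeister II moves. Beside a wrong edge of $T$, insert
two parallel edges of opposite signs, as in \cite[Section 3]{FHK}. One of them has the
prescribed direction, and we put it into $T$ in place of the old edge. Each of the other
two edges forms a directed cycle of length two with it.

Next let $v\to w$ be a wrong edge outside $T$, of sign $\varepsilon$. Replace the half
twist of its band by three half twists of signs $\varepsilon,\varepsilon,-\varepsilon$.
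The edge becomes a path $v\to v'\leftarrow w'\leftarrow w$. Add $vv'$ and $v'w'$ to $T$,
and prescribe the directions $w\to w'\to v'\to v$. Only the tree edge $vv'$ of this path
is wrong, and we correct it as above.

Each correction increases the number of edges outside $T$ by two. At the end all
fundamental cycles are directed, so Lemma \ref{directed} gives a basket with at most
$(c-s+1)+c$ bands.
\end{proof}

The bounds of Propositions \ref{first} and \ref{second} add up to $3c$, and every diagram
of a non-split link is connected. This completes the proof of Theorem \ref{diagram}. \qed

\section{Examples}

In this section we show that our bounds are attained. Let $P_L(v,z)$ be the HOMFLYPT
polynomial, with $v^{-1}P_{L_+}-vP_{L_-}=zP_{L_0}$ and value $1$ on the unknot. Let $b(L)$
be the braid index, $\overline{sl}(L)$ the maximal self-linking number, and $\chi(L)$ the
maximal Euler characteristic of a Seifert surface. Ito and Tagami
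\cite[Section 3]{IT} proved that
\begin{align}
\fpbk(L)&\ge\max\deg_vP_L,\label{homfly}\\
\fpbk(L)&\ge2b(L)-\chi(L)-1\quad\text{if }\ \overline{sl}(L)=-\chi(L).\label{benn}
\end{align}

\begin{prop}\label{sharp}
{\rm(1)} Let $0\le u\le n-2$ and $\ell\ge2(n-1)-u$. Then some word with these values of
$\ell$, $n$ and $u$ has a closure $L$ with $\fpbk(L)=\ell+n-1-2u$.

{\rm(2)} For every $c\ge2$, the maximum of $\fpbk(L)$ over the non-split links of crossing
number $c$ is exactly $\lfloor3c/2\rfloor$.
\end{prop}

\begin{proof}
Let $P_k$ be the polynomial of the closure $T(2,k)$ of the $2$-braid $\sigma_1^k$. We have
$P_0=(v^{-1}-v)/z$, $P_1=1$ and $P_k=vzP_{k-1}+v^2P_{k-2}$. So the coefficient $t_k$ of
$v^{k+1}$ in $P_k$ satisfies $t_0=-1/z$, $t_1=0$ and $t_k=zt_{k-1}+t_{k-2}$. It follows
that $t_k\ne0$ for $k\ge2$. Since $P_L$ is multiplicative under connected sum,
\eqref{homfly} gives
\begin{equation}\label{sum}
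\fpbk\bigl(T(2,k_1)\#\cdots\#T(2,k_d)\bigr)\ge k_1+\dots+k_d+d\qquad(k_i\ge2).
\end{equation}

For (1), put $d=n-1-u$ and choose $k_i\ge2$ with sum $\ell-u$. The closure of
$\sigma_1\cdots\sigma_u\,\sigma_{u+1}^{k_1}\cdots\sigma_{n-1}^{k_d}$ is such a connected
sum, and \eqref{sum} matches the upper bound of Theorem \ref{main}.

For (2), put $d=\lfloor c/2\rfloor$ and take all $k_i=2$, except that $k_1=3$ if $c$ is
odd. This link is non-split, since its determinant is non-zero. It has a diagram with $c$
crossings, and \eqref{sum} gives $\fpbk\ge\lfloor3c/2\rfloor$. By Theorem \ref{diagram},
equality holds and the crossing number is exactly $c$.
\end{proof}

Ito and Tagami asked whether \eqref{benn} is an equality for all strongly quasipositive
links, and proved this for closures of positive $b(L)$-braids \cite[Section 3]{IT}.
Theorem \ref{diagram} extends their result from positive braids to positive diagrams.

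\begin{prop}
If $L$ has a connected positive diagram with $c$ crossings and $s=b(L)$ Seifert circles,
then $\fpbk(L)=c+s-1=2b(L)-\chi(L)-1$.
\end{prop}

\begin{proof}
By \cite{Ya}, a diagram can be turned into a closed braid without changing its writhe or
its number of Seifert circles. Hence $\overline{sl}(L)\ge c-s$. Bennequin's inequality
$\overline{sl}(L)\le-\chi(L)$ and Seifert's algorithm then give
$\overline{sl}(L)=-\chi(L)=c-s$. Now combine \eqref{benn} with Proposition \ref{first}.
\end{proof}

\begin{rem}
The extremal links used for Proposition \ref{sharp} (2) have many components. For knots,
Theorem \ref{diagram} and connected sums of trefoils show that the supremum of
$\fpbk(K)/c(K)$ lies between $4/3$ and $3/2$. We do not determine its value.
\end{rem}

\end{document}
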